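\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A Short Proof of the Hu--Le Bound for the Number of Solutions of Ternary Purely Exponential Diophantine Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a,b,c>1$ be coprime integers. Hu and Le showed that $a^x+b^y=c^z$ cannot have three solutions in positive integers when $\max\{a,b,c\}\geq10^{62}$. We give a short proof of their theorem. Apart from two standard estimates for linear forms in two logarithms, it is elementary. One argument covers odd and even $c$, whichever of the three bases is the largest.
\end{abstract}

\section{Introduction}

Write $\mathbb N$ for the set of positive integers. Given coprime integers $a,b,c>1$, we are concerned with the number $N(a,b,c)$ of solutions of
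\begin{equation}\label{eq}
a^x+b^y=c^z,\qquad x,y,z\in\mathbb N.
\end{equation}

The finiteness of $N(a,b,c)$ goes back to K. Mahler \cite{mah} and was made effective by A. O. Gel'fond \cite{gel}. The uniform bound $2^{36}$ follows from the work of F. Beukers and H. P. Schlickewei \cite{bs}. Using quadratic fields, R. Scott and R. Styer \cite{ss} obtained $N(a,b,c)\leq2$ for odd $c$. Building on \cite{hl1}, Y.-Z. Hu and M.-H. Le \cite{hl2} obtained $N(a,b,c)\leq3$ for $\max\{a,b,c\}>5\times10^{27}$, and in \cite{hl3} they reached the following result.

\begin{theo}[Hu and Le]\label{main}
We have $N(a,b,c)\leq2$ whenever $\max\{a,b,c\}\geq10^{62}$.
\end{theo}

The bound $2$ is attained by $(a,b,c)=(2,2^n-1,2^n+1)$, $n\geq2$, with the solutions $(1,1,1)$ and $(n+2,2,2)$. T. Miyazaki and I. Pink \cite{mp} later showed that $N(a,b,c)\leq2$ for all triples other than $(3,5,2)$ and $(5,3,2)$. Their proof takes Theorem \ref{main} as an input, and we know of no proof of that theorem other than the original one.

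The proof in \cite{hl3} refers to \cite{ss} for odd $c$. For even $c$ it uses M. A. Bennett's theorem \cite{ben} on Pillai's equation, results from \cite{hl1,hl2}, continued fractions, and a division into cases according to the largest base and the order of the exponents. The proof below needs none of these. It quotes only the classical formula for lifting the exponent and two general estimates for linear forms in two logarithms, of the same two kinds as those on which \cite{hl3} depends through \cite{hl2}.

The idea is as follows. Suppose that there are three solutions, with $z_1\leq z_2\leq z_3$, and call a number small if it is at most a fixed power of $\log c^{z_2}$. Congruences modulo powers of $c$ show that $c^{z_2}/c^{z_1}$ is small. Congruences modulo powers of $a$ then show that $c^{z_2}/a^{x_1}$ and $c^{z_2}/a^{x_2}$ are small. So the quotient of $a^{x_1}/c^{z_1}$ by $a^{x_2}/c^{z_2}$ has small numerator and denominator. Congruences modulo powers of $b$ show that this is impossible.

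Several ingredients come from earlier work. Lemma \ref{size} is a variant of \cite[Theorem 2.1]{hl2}, proved by the same method. Lemma \ref{real} rests on the fact that two different fractions cannot both be very close to $\log c/\log b$, which \cite{hl3} exploits through convergents. The congruence behind Lemma \ref{lift}, and the idea of lifting it to obtain an inequality like \eqref{close}, are due to Hu and Le \cite{hl1,hl2,hl3}. There is a forerunner in \cite{ben}, and a refinement using two congruences at once in \cite{mp}. The new points are to allow arbitrary products of the bases in Lemma \ref{lift}, to measure everything against $c^{z_2}$ instead of the largest base, and to finish with the quotient described above.

\section{Preliminaries}

For a prime $p$, let $\ord_p$ denote the $p$-adic valuation.

\begin{lemma}[{\cite[Corollary 2]{lau}, with $(m,C_2)=(10,25.2)$}]\label{laurent}
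If $u,v\geq3$ are coprime integers and $r,s\in\mathbb N$, then
\[
\log|r\log u-s\log v|\geq-25.2\,H^2\log u\log v,
\]
where $H=\max\{\log(r/\log v+s/\log u)+0.38,\ 10\}$.
\end{lemma}

The next lemma is the case $p=2$, $g=1$, $E=3$ of a theorem of Y. Bugeaud; see also \cite[Proposition 3.1]{mp}.

\begin{lemma}[{\cite[Theorem 2.13]{bug}}]\label{bugeaud}
If $U,V>1$ are coprime integers with $U\equiv V\equiv1\pmod8$ and $r,s\in\mathbb N$, then
\[
\ord_2(U^r-V^s)\leq\frac{36.1}{27(\log2)^4}\,H^2\log U\log V,
\]
where $H=\max\{\log(r/\log V+s/\log U)+\log(3\log2)+0.4,\ 18\log2\}$.
\end{lemma}

We use these lemmas in a rounded form. Let $u,v\geq3$ be odd and coprime, and let
\begin{equation}\label{h}
h\geq\max\left\{13,\ \log\left(\frac{2r}{\log v}+\frac{2s}{\log u}\right)\right\}.
\end{equation}
Then Lemma \ref{laurent}, and Lemma \ref{bugeaud} with $(U,V)=(u^2,v^2)$, give
\begin{align}
\log|r\log u-s\log v|&>-26h^2\log u\log v,\label{arch}\\
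\ord_2(u^{2r}-v^{2s})&<24h^2\log u\log v.\label{twoadic}
\end{align}

\begin{lemma}\label{lte}
Let $k,n\in\mathbb N$, and let $P,Q$ be distinct integers prime to $k$ such that
\begin{equation}\label{cond}
\text{every prime factor of $k$ divides $P-Q$, and $4\mid P-Q$ if $2\mid k$.}
\end{equation}
If $k\mid P^n-Q^n$, then $k\mid n(P-Q)$.
\end{lemma}

\begin{proof}
By \eqref{cond}, the classical formula $\ord_p(P^n-Q^n)=\ord_p n+\ord_p(P-Q)$ applies to every prime $p\mid k$.
\end{proof}

\section{Two lemmas on solutions of \eqref{eq}}

From now on we assume that \eqref{eq} has a solution. Then $a,b,c$ are pairwise coprime and exactly one of them is even.

\begin{lemma}\label{size}
Let $\ell\geq\max\{142,\log a,\log b,\log c\}$. Every solution of \eqref{eq} satisfies
\[
x<\ell^2\log b\log c,\qquad y<\ell^2\log a\log c,\qquad z<\ell^2\log a\log b.
\]
\end{lemma}

\begin{proof}
As $a^x,b^y<c^z$, it suffices to prove the last inequality. Put $T=z/(\log a\log b)$ and suppose that $T\geq\ell^2$. If $u^r,v^s$ are the two odd terms of \eqref{eq}, then
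\[
\frac{2r}{\log v}+\frac{2s}{\log u}\leq\frac{4z\log c}{\log u\log v}\leq4T\ell\leq4T^{3/2}.
\]
So $h=\log(4T^{3/2})$, which exceeds $16$, satisfies \eqref{h}.

If $c$ is even, then $2^z\mid a^{2x}-b^{2y}$, and \eqref{twoadic} gives $T<24h^2$. Otherwise we may assume by symmetry that $b$ is even. Then $2^y\mid c^{2z}-a^{2x}$, so $y<24h^2\log a\log c$. Moreover, $\Lambda=z\log c-x\log a$ satisfies $0<\Lambda<b^y/a^x$, and \eqref{arch} gives
\[
\log(c^z/b^y)=\log(1+a^x/b^y)<\log(1+1/\Lambda)<27h^2\log a\log c.
\]
Adding $y\log b$ and dividing by $\log a\log b\log c$, we get $T<(24+27/\log2)h^2<64h^2$.

In both cases $t=\sqrt T$ satisfies $t<8\log(4t^3)$. This is false for $t\geq142$, because the right side is below $131$ at $t=142$ and has derivative $24/t<1$.
\end{proof}

\begin{lemma}\label{real}
Any two distinct solutions $(x,y,z)$, $(x',y',z')$ of \eqref{eq} satisfy
\[
\min\{c^z,c^{z'}\}\leq2\max\{z'a^x,za^{x'}\},\qquad
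\min\{c^z,c^{z'}\}\leq2\max\{z'b^y,zb^{y'}\}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality, and we may take $z\leq z'$.

Suppose that $yz'=y'z$. Then $(y,z)=m(r,s)$ and $(y',z')=n(r,s)$ with $m,n,r,s\in\mathbb N$ and $m<n$. Putting $u=c^s$ and $v=b^r$, we have $u>v$ and
\[
a^{x'}=u^n-v^n\geq u^{n-1}\geq u^m=c^z,
\]
which is enough.

Suppose that $yz'\neq y'z$. Put $t=a^x/c^z$ and $t'=a^{x'}/c^{z'}$. We may assume that $t,t'\leq1/2$, since otherwise the inequality is clear. By convexity,
\[
0<\Lambda:=z\log c-y\log b=-\log(1-t)\leq2t\log2,
\]
and likewise $0<\Lambda':=z'\log c-y'\log b\leq2t'\log2$. Hence
\[
\log2\leq|zy'-z'y|\log b=|z'\Lambda-z\Lambda'|\leq2\max\{z't,zt'\}\log2.
\]
Multiplying by $c^z/\log2$ completes the proof.
\end{proof}

\section{The equation $A^X+\lambda B^Y=C^Z$}

To treat the three bases together, we follow \cite{hl2,hl3} and write \eqref{eq} as
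\begin{equation}\label{EQ}
A^X+\lambda B^Y=C^Z,\qquad X,Y,Z\in\mathbb N.
\end{equation}
Here $(A,B,C,\lambda)$ is $(a,b,c,1)$, $(c,b,a,-1)$ or $(c,a,b,-1)$, and $(X,Y,Z)$ is $(x,y,z)$, $(z,y,x)$ or $(z,x,y)$ respectively. Throughout this section, $(X,Y,Z)$ and $(X',Y',Z')$ are distinct solutions of \eqref{EQ} with $Z\leq Z'$, and
\begin{equation}\label{D}
D=\max\{1,\ 2|XY'-X'Y|\}.
\end{equation}

\begin{lemma}\label{det}
If $XY'=X'Y$, then $C^Z=2$.
\end{lemma}

\begin{proof}
Write $(X,Y)=m(r,s)$ and $(X',Y')=n(r,s)$ with $m,n,r,s\in\mathbb N$ and $\gcd(m,n)=1$. The integers $u=A^r$ and $v=B^s$ are distinct, at least $2$, and prime to $C$. We have
\[
u^m+\lambda v^m=C^Z,\qquad u^n+\lambda v^n=C^{Z'},
\]
and $m<n$ because $u^j+\lambda v^j$ increases with $j$. Now $C^Z$ divides $u^{2m}-v^{2m}$ and $u^{2n}-v^{2n}$, and hence it divides $u^2-v^2$. Also $4\mid u^2-v^2$ if $C$ is even. Lemma \ref{lte} with $(P,Q,k)=(u^2,v^2,C^{Z'})$ therefore gives
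\[
n|u^2-v^2|\geq C^{Z'}\geq|u^n-v^n|=n\left|\int_v^u t^{n-1}\,dt\right|.
\]
This is impossible for $n\geq3$, since then $t^{n-1}>2t$ for $t>2$. So $(m,n)=(1,2)$.

If $\lambda=1$, then $C^Z$ divides both $u^2+v^2$ and $u^2-v^2$. If $\lambda=-1$, then $u+v=C^{Z'-Z}$ exceeds $u-v=C^Z$, so $C^Z$ divides both $u+v$ and $u-v$. In either case $C^Z\mid2u^2$, and thus $C^Z=2$.
\end{proof}

The case $C^Z=2$ does occur, for the triples $(2,2^n-1,2^n+1)$ of Section 1.

\begin{lemma}\label{lift}
Let $P,Q$ be distinct integers, each of the form $\pm A^rB^s$ with integers $r,s\geq0$. If a positive divisor $k$ of $C^Z$ satisfies \eqref{cond}, then $k\mid D(P-Q)$.
\end{lemma}

\begin{proof}
If $XY'=X'Y$, then $k\leq2$ by Lemma \ref{det}, and $k\mid P-Q$ by \eqref{cond}. Otherwise $D=2|XY'-X'Y|$. From $A^{2X}\equiv B^{2Y}$ and $A^{2X'}\equiv B^{2Y'}\pmod k$ we get
\[
A^{2XY'}\equiv A^{2X'Y},\qquad B^{2XY'}\equiv B^{2X'Y}\pmod k,
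\]
so $A^D\equiv B^D\equiv1\pmod k$. As $D$ is even, $P^D\equiv Q^D\equiv1\pmod k$, and Lemma \ref{lte} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $\max\{a,b,c\}\geq10^{62}$ and that $(x_j,y_j,z_j)$, $j=1,2,3$, are distinct solutions of \eqref{eq}, numbered so that $z_1\leq z_2\leq z_3$. Interchanging $a$ and $b$ if necessary, we assume that $a$ is odd. Put
\[
\ell=z_2\log c,\qquad K=12\ell^9.
\]
Since $c^{z_2}\geq\max\{a,b,c\}$ and $62\log10>142$, Lemma \ref{size} applies with this $\ell$. The function $3\log(12t^9)$ is below $141.3$ at $t=142$, and its derivative $27/t$ is less than $1$ from there on. Hence
\begin{equation}\label{big}
c^{z_2}=e^\ell>K^3.
\end{equation}

Take any two of the three solutions, in any of the forms \eqref{EQ}. One of them, say $(X,Y,Z)$, has index $1$ or $2$, so $X\log A\leq\ell$ and $Y\log B\leq\ell$. The other satisfies $Y'<\ell^3\log A$ and $X'<\ell^3\log B$ by Lemma \ref{size}. Thus $XY'$ and $X'Y$ lie between $0$ and $\ell^4$, and the number \eqref{D} always satisfies
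\begin{equation}\label{Dsmall}
D<2\ell^4.
\end{equation}
From $c\geq2$ and Lemma \ref{size} we also have
\begin{equation}\label{zsmall}
z_1\leq z_2<\tfrac32\ell,\qquad z_3<\ell^4.
\end{equation}

\begin{lemma}\label{first}
Under these assumptions,
\begin{equation}\label{close}
c^{z_2-z_1}<2\ell^4.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lift} to the second and third solutions, with $(A,B,C,\lambda)=(a,b,c,1)$ and $(P,Q)=(a^{x_1},-b^{y_1})$. Here $P-Q=c^{z_1}$.

If $c^{z_1}\not\equiv2\pmod4$, we can take $k=c^{z_2}$. This gives $c^{z_2-z_1}\mid D$, and \eqref{close} follows from \eqref{Dsmall}.

If $c^{z_1}\equiv2\pmod4$, then $z_1=1$, $c=a^{x_1}+b^{y_1}>4$, and $c/2$ is odd. Taking $k=(c/2)^{z_2}$ gives $(c/2)^{z_2-1}\mid D$. If $z_2\geq2$, then
\[
c^{z_2}\leq(c/2)^{2z_2}\leq(c/2)^{4(z_2-1)}\leq D^4<16\ell^{16}<K^3,
\]
contrary to \eqref{big}. So $z_2=z_1$, and \eqref{close} holds again.
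\end{proof}

\begin{lemma}\label{key}
Let $(A,B,C,\lambda)$ be $(c,b,a,-1)$ or $(c,a,b,-1)$, and let $(X_j,Y_j,Z_j)$ be the solution of \eqref{EQ} corresponding to $(x_j,y_j,z_j)$. Let $P,Q$ be as in Lemma \ref{lift}. Suppose that $C^{Z_i}\mid P-Q$ for some $i\in\{1,2\}$, and that $4\mid P-Q$ if $C$ is even. Then
\[
c^{z_2}<K|P-Q|.
\]
\end{lemma}

\begin{proof}
Let $j,j'$ be the two indices other than $i$, with $Z_j\leq Z_{j'}$. Lemma \ref{lift}, applied to these two solutions with $k=C^{Z_j}$, gives $C^{Z_j}<2\ell^4|P-Q|$ in view of \eqref{Dsmall}. Also $C^{Z_i}\leq|P-Q|$. Lemma \ref{real} for the solutions $i$ and $j$, together with \eqref{zsmall}, now yields
\[
c^{z_1}\leq2\max\{z_jC^{Z_i},z_iC^{Z_j}\}<6\ell^5|P-Q|.
\]
Multiplying by \eqref{close} gives the assertion.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
We use Lemma \ref{key} first with $C=a$ and then with $C=b$.

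Since $a$ is odd, the lemma applies with $C=a$ and $(P,Q)=(c^{z_i},b^{y_i})$ for both $i=1$ and $i=2$. Here $P-Q=a^{x_i}$. Putting $x_0=\min\{x_1,x_2\}$, we obtain $c^{z_2}/a^{x_0}<K$. The positive integers
\[
R=a^{x_1-x_0}c^{z_2-z_1},\qquad S=a^{x_2-x_0}
\]
are less than $c^{z_2}/a^{x_0}$, and so $R,S<K$. They are distinct, because $R=S$ would force $x_1=x_2$ and $z_1=z_2$. Furthermore,
\[
a^{x_0}c^{z_1}(R-S)=a^{x_1}c^{z_2}-a^{x_2}c^{z_1}=a^{x_1}b^{y_2}-a^{x_2}b^{y_1},
\]
so $b^{\min\{y_1,y_2\}}$ divides $R-S$, and hence $R^2-S^2$. If $b$ is even, then $R$ and $S$ are odd and $4\mid R^2-S^2$. Thus Lemma \ref{key} applies with $C=b$ and $(P,Q)=(R^2,S^2)$, and gives
\[
c^{z_2}<K|R^2-S^2|<K^3.
\]
This contradicts \eqref{big}. Therefore $N(a,b,c)\leq2$.
\end{proof}

\end{document}
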